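\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\DeclareMathOperator{\supp}{\mathrm{supp}}

\newcommand{\Sz}{\mathcal{S}}
\newcommand{\Band}{\mathcal{B}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newcommand{\leftopenint}{\left]}
\newcommand{\rightopenint}{\right[}
\newcommand{\leftclosedint}{\left[}
\newcommand{\rightclosedint}{\right]}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Spectral multipliers on $N_{3,2}$ by symmetry]{Spectral multipliers on the free group $N_{3,2}$ via dilations and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Martini and M\"uller that a Mihlin-H\"ormander condition of order $s > 6/2$ suffices for spectral multipliers of the sublaplacian on $N_{3,2}$. The weighted estimates are obtained by differentiating the dilation and rotation symmetries of the convolution kernel. No representation theory, special functions or explicit kernel formulas are used.
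\end{abstract}

\maketitle

\section{Introduction}

Let $N_{3,2}$ be the space $\R^3_x \times \R^3_y$ endowed with the product
\[(x,y) \cdot (x',y') = (x+x',y+y' + x\wedge x'/2),\]
where $\wedge$ is the vector product. This is the free $2$-step nilpotent Lie group on three generators, and Lebesgue measure is a Haar measure on it. The standard basis $e_1,e_2,e_3$ of $\R^3_x$ determines the left-invariant and right-invariant vector fields
\[
X_j = \partial_{x_j} + \tfrac12 \langle x \wedge e_j, \nabla_y \rangle, \qquad
\tilde X_j = \partial_{x_j} - \tfrac12 \langle x \wedge e_j, \nabla_y \rangle .
\]
The topological dimension of $N_{3,2}$ is $d=6$, while its homogeneous dimension with respect to the dilations $\delta_t(x,y) = (tx,t^2y)$ is $Q=9$.

The sublaplacian $L = -\sum_j X_j^2$ is nonnegative and self-adjoint on $L^2(N_{3,2})$, so the spectral theorem defines $F(L)$ for every Borel function $F$. We write $W_2^s$ for the $L^2$ Sobolev space of order $s$ on $\R$. The purpose of this note is to give a simple proof of the following result of Martini and M\"uller \cite{MM13}.

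\begin{thm}\label{thm:main}
Let $s > 6/2$ and $0 \neq \omega \in C^\infty_c(\leftopenint 0,\infty \rightopenint)$. If $F : \R \to \C$ is a Borel function with
\[\sup_{t > 0} \|\omega \, F(t \cdot) \|_{W_2^s} < \infty,\]
then $F(L)$ is of weak type $(1,1)$, and is bounded on $L^p(N_{3,2})$ for $1 < p < \infty$.
\end{thm}

On an arbitrary stratified group, the same conclusion holds for $s > Q/2$, by the work of Christ \cite{Chr} and of Mauceri and Meda \cite{MaMe}. That $s > d/2$ can be enough was discovered by Hebisch \cite{Heb} and by M\"uller and Stein \cite{MS} for Heisenberg and related groups. The threshold $d/2$ cannot be lowered \cite{MM16,MMN}.

The proof in \cite{MM13} expands the convolution kernel of $F(L)$ in Laguerre functions, differentiates the expansion in the central frequency, and estimates the resulting terms through recurrence and orthogonality relations. This method was refined and extended to larger classes of groups in \cite{Mar15,MM14}, and weighted estimates of the same kind enter the $p$-specific results of Niedorf \cite{Nie}. As far as we know, all previous proofs of Theorem~\ref{thm:main} go through such expansions.

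Here we never compute the kernel. Dilations and rotations act transitively on the nonzero central frequencies. Hence a derivative of the kernel in the central frequency can be traded for derivatives in $x$ and derivatives of the multiplier, and these are easy to estimate. The argument is tied to this transitivity, which fails on the free groups with four or more generators, and we claim nothing new for those groups.

\section{Strategy of the proof}

For a bounded even Borel function $F$ on $\R$, let $K_F$ be the convolution kernel of $F(\sqrt{L})$, so that $F(\sqrt{L}) f = f * K_F$, where $f*g(z) = \int f(w) \, g(w^{-1}z) \,dw$. Let $\varrho(z)$ be the Carnot-Carath\'eodory distance of $z$ from the identity; then $|x| \leq \varrho(x,y)$ and $|y| \leq \varrho(x,y)^2$. For $R \geq 1$, let $\Band_R$ be the space of even Schwartz functions $F$ on $\R$ with $\supp \hat F \subseteq [-R,R]$. The letter $C$ denotes constants that do not depend on the multiplier or on the scale parameters $R,M,T$ below, unless otherwise stated.

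We shall quote three classical facts, each valid on every stratified group.
\begin{enumerate}
\item[(A)] If $F \in \Sz(\R)$ is even, then $K_F \in \Sz(N_{3,2})$. This is Hulanicki's theorem \cite{Hul}, since $F(\lambda)$ is a Schwartz function of $\lambda^2$.
\item[(B)] The kernel of $\cos(t\sqrt{L})$ is supported in $\{\varrho \leq |t|\}$ \cite{Mel,Sik}. By Fourier inversion it follows that, for all $F \in \Band_R$,
\[\supp K_F \subseteq \{\varrho \leq R\} \subseteq \{|x| \leq R, \ |y| \leq R^2\}.\]
\item[(C)] Let $\kappa \in L^1(N_{3,2})$. If $f \mapsto f * \kappa$ has norm at most $A$ on $L^2$, and
\[\sup_{w} \int_{\varrho(z) > 2\varrho(w)} |\kappa(w^{-1}z) - \kappa(z)| \,dz \leq A,\]
then this operator is of weak type $(1,1)$ with constant $CA$ \cite[Chapter III]{CW}.
\end{enumerate}

By a routine application of (C), included at the end, Theorem~\ref{thm:main} follows from an $L^1$-estimate.

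\begin{prp}\label{prp:l1}
Let $s > 3$ and $0 \leq \epsilon < s-3$. For all even $F \in W_2^s$ supported in $[-2,2]$,
\[\|(1+\varrho)^\epsilon K_F\|_1 \leq C_{s,\epsilon} \|F\|_{W_2^s}.\]
\end{prp}

Set $\|F\|_{(a)} = \|(1+|\cdot|)^a F\|_2$ for $a \in \N$; this norm is equivalent to $\|\hat F\|_{W_2^a}$. A dyadic decomposition of $\hat F$, as in \cite{CS}, reduces Proposition~\ref{prp:l1} to the next statement.

\begin{prp}\label{prp:band}
For all $R \geq 1$ and $F \in \Band_R$,
\[\|K_F\|_1 \leq C R^3 (1+\log R) \, \|F\|_{(5)}.\]
\end{prp}

The support given by (B) has measure comparable to $R^9$, so the Cauchy-Schwarz inequality alone would yield $R^{9/2}$. To reach $R^3$, we show in Proposition~\ref{prp:tail} that the $L^2$ norm of $K_F$ on $\{|y| \geq T\}$ is at most $C(R/T)^{3/2}\|F\|_{(5)}$. This bound is modelled on the estimate with weight $|y|^r$, $r < 3/2$, in \cite{MM13}, and the idea of proving it by truncating the central frequency comes from there too. The new step is Lemma~\ref{lem:fields}.

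The other devices also have precedents. Recovering derivatives from the generators of dilations and rotations is familiar from Klainerman's vector field method \cite{Kla}. Homogeneity is used to determine the Plancherel measure of $L$ in \cite{Chr}, and an average over dilations serves to obtain $L^2$ norms of the multiplier in the recent work \cite{HY} on the Engel group; Lemma~\ref{lem:plancherel} is of this kind. Left-invariant and right-invariant fields are combined in \cite{HZ,Mar12} to produce weights in $x$, whereas in Lemma~\ref{lem:dx} we combine them to control derivatives in $x$.

\section{A truncated Plancherel estimate}

In this section $F$ is an even Schwartz function. By (A), the partial Fourier transform
\[k_F(x,\eta) = (2\pi)^{-3/2} \int_{\R^3} K_F(x,y) \, e^{-i\langle \eta,y\rangle} \,dy\]
is a Schwartz function on $\R^3 \times \R^3$. For $0 < M \leq \infty$ we set
\[[u]_M = \left( \int_{|\eta| \leq M} \int_{\R^3} |u(x,\eta)|^2 \,dx \,d\eta \right)^{1/2}.\]

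The maps $\delta_t$, for $t>0$, and $(x,y) \mapsto (Ox,Oy)$, for $O \in SO(3)$, are automorphisms of $N_{3,2}$. The former multiply $L$ by $t^2$, and the latter preserve $L$. Therefore $K_{F(t\cdot)} = t^{-9} K_F \circ \delta_{1/t}$ and $K_F(Ox,Oy) = K_F(x,y)$, that is,
\begin{equation}\label{eq:symmetries}
k_{F(t\cdot)}(x,\eta) = t^{-3} k_F(x/t,t^2\eta), \qquad k_F(Ox,O\eta) = k_F(x,\eta).
\end{equation}
In particular,
\begin{equation}\label{eq:scaling}
[k_F]_{t^2M}^2 = t^9 \, [k_{F(t\cdot)}]_M^2.
\end{equation}

\begin{lem}\label{lem:plancherel}
For all $0 < M \leq \infty$,
\[[k_F]_M^2 \leq C \int_0^\infty |F(\lambda)|^2 \min\{M,\lambda^2\}^3 \, \lambda^2 \,d\lambda.\]
In particular, $[k_F]_M \leq C M^{3/2} \|F\|_{(1)}$ and $\|K_F\|_2 \leq C \|F\|_{(4)}$.
\end{lem}
\begin{proof}
Let $\Gamma(\lambda) = e^{-\lambda^2}$, so that $h = K_\Gamma$ is the heat kernel at time $1$. Let $E$ be the spectral resolution of $\sqrt{L}$, and let $P_M$ be the projection of $L^2(N_{3,2})$ onto the central frequencies $|\eta| \leq M$. Functions of $L$ commute with translations in $y$, hence with $P_M$. Since $e^{-L} K_F$ and $F(\sqrt{L}) h$ are both the kernel of $e^{-L} F(\sqrt{L})$, we have $e^{-L} P_M K_F = F(\sqrt{L}) P_M h$. The spectral theorem then gives
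\[
[k_F]_M^2 = \|P_M K_F\|_2^2 = \int |F|^2 \,d\sigma_M, \qquad d\sigma_M(\lambda) = e^{2\lambda^2} \, d\langle E(\lambda) P_M h, P_M h \rangle .
\]
As $k_\Gamma$ is a Schwartz function, $[k_\Gamma]_M^2 \leq C \min\{M,1\}^3$. Hence, by \eqref{eq:scaling}, for all $u>0$,
\begin{equation}\label{eq:mass}
\sigma_M([0,u]) \leq e^2 \, [k_{\Gamma(\cdot/u)}]_M^2 = e^2 u^9 \, [k_\Gamma]_{M/u^2}^2 \leq C u^3 \min\{M,u^2\}^3,
\end{equation}
and in particular $\sigma_M(\{0\}) = 0$. For $1 \leq t \leq 2$, by \eqref{eq:scaling} again,
\[
[k_F]_M^2 \leq [k_F]_{t^2M}^2 \leq 2^9 \int |F(t\lambda)|^2 \,d\sigma_M(\lambda).
\]
We integrate over $t \in [1,2]$ and substitute $u = t\lambda$, to obtain
\[
[k_F]_M^2 \leq 2^9 \int_0^\infty |F(u)|^2 \int_{[u/2,u]} \frac{d\sigma_M(\lambda)}{\lambda} \,du
\leq 2^{10} \int_0^\infty |F(u)|^2 \, \frac{\sigma_M([0,u])}{u} \,du.
\]
It remains to insert \eqref{eq:mass}.
\end{proof}

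The lemma shows that $\sigma_\infty$ is absolutely continuous. Thus, if $S$ is a Lebesgue null set, then $E(S)h = 0$, so $E(S) e^{-L} = 0$ and $E(S) = 0$. Multipliers may therefore be modified freely on null sets.

Derivatives in $x$ cost nothing but powers of $\lambda$.

\begin{lem}\label{lem:dx}
For all $M > 0$ and all $\beta \in \N^3$ with $|\beta| \leq 2$,
\[[\partial_x^\beta k_F]_M \leq C M^{3/2} \|F\|_{(3)}.\]
\end{lem}
\begin{proof}
Let $\tilde L = -\sum_j \tilde X_j^2$. From $L(f*K_F) = f * LK_F$ and $(Lf) * K_F = f * \tilde L K_F$ we see that $LK_F = \tilde L K_F = K_{\lambda^2 F}$. Fix $\eta$, and set $f = k_F(\cdot,\eta)$ and $g = k_{\lambda^2 F}(\cdot,\eta)$. The partial Fourier transform turns $X_j$ and $\tilde X_j$ into the skew-symmetric operators
\[A_j = \partial_{x_j} + \tfrac{i}{2} \langle x \wedge e_j,\eta \rangle, \qquad \tilde A_j = \partial_{x_j} - \tfrac{i}{2} \langle x \wedge e_j,\eta \rangle\]
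on $\Sz(\R^3)$. Each $A_j$ commutes with each $\tilde A_l$, and $\sum_j A_j^2 f = \sum_l \tilde A_l^2 f = -g$. Integration by parts in $L^2(\R^3)$ therefore gives
\[
\sum_{j,l} \|A_j \tilde A_l f\|_2^2 = \Bigl\langle \sum_j A_j^2 f, \sum_l \tilde A_l^2 f \Bigr\rangle = \|g\|_2^2 .
\]
Since $4\Delta_x f = \sum_j (A_j + \tilde A_j)^2 f = -2g + 2\sum_j A_j \tilde A_j f$, it follows that $\|\Delta_x f\|_2 \leq 2\|g\|_2$, whence
\[\|\partial_x^\beta f\|_2 \leq \|f\|_2 + \|\Delta_x f\|_2 \leq \|f\|_2 + 2\|g\|_2.\]
Now take $L^2$ norms over $|\eta| \leq M$, and apply Lemma~\ref{lem:plancherel} to $F$ and $\lambda^2 F$.
\end{proof}

\section{Weighted estimates}

Consider the generators of dilations and rotations in the variable $\eta$,
\[V_0 = \langle \eta, \nabla_\eta \rangle, \qquad V_j = \langle e_j \wedge \eta, \nabla_\eta \rangle \quad (j=1,2,3),\]
and let $U_0,\dots,U_3$ be the same vector fields in the variable $x$. The expression of the Laplacian of $\R^3$ in polar coordinates reads
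\begin{equation}\label{eq:polar}
|\eta|^2 \Delta_\eta = V_0 + V_0^2 + V_1^2 + V_2^2 + V_3^2.
\end{equation}

\begin{lem}\label{lem:fields}
Let $W$ be a product of at most two of the fields $V_0,\dots,V_3$ (possibly the empty product). For all $R \geq 1$, $F \in \Band_R$ and $M > 0$,
\[[W k_F]_M \leq C R^2 M^{3/2} \|F\|_{(5)}.\]
\end{lem}
\begin{proof}
Set $DF(\lambda) = \lambda F'(\lambda)$. Since $\widehat{DF}(\tau) = -(\tau \hat F(\tau))'$, the operator $D$ maps $\Band_R$ into itself, and
\begin{equation}\label{eq:bernstein}
\|DF\|_{(a)} \leq C_a R \, \|F\|_{(a+1)}.
\end{equation}
Differentiation of \eqref{eq:symmetries} at $t=1$ and at $O = I$ yields
\begin{equation}\label{eq:key}
2 V_0 k_F = (U_0 + 3) k_F + k_{DF}, \qquad V_j k_F = -U_j k_F \quad (j=1,2,3).
\end{equation}
(The difference quotients of $t \mapsto F(t\cdot)$ at $t=1$ converge to $DF$ in the norm $\|\cdot\|_{(4)}$, so those of $t \mapsto k_{F(t\cdot)}$ converge to $k_{DF}$ in $L^2$, by Lemma~\ref{lem:plancherel}.)

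The fields $U_j$ commute with the fields $V_l$. Applying \eqref{eq:key} at most twice, we thus write $W k_F$ as a linear combination, with absolute coefficients, of terms
\[x^\alpha \partial_x^\beta k_{D^m F}, \qquad |\alpha| = |\beta|, \quad |\beta| + m \leq 2.\]
By (B), each of these vanishes for $|x| > R$. Hence, by Lemma~\ref{lem:dx} and \eqref{eq:bernstein},
\[
[x^\alpha \partial_x^\beta k_{D^m F}]_M \leq C R^{|\alpha|} M^{3/2} \|D^m F\|_{(3)} \leq C R^{|\alpha|+m} M^{3/2} \|F\|_{(5)},
\]
and $|\alpha| + m \leq 2$.
\end{proof}

This regularity in $\eta$ translates into decay in $y$.

\begin{prp}\label{prp:tail}
For all $R \geq 1$, $F \in \Band_R$ and $T > 0$,
\[\left(\int_{|y| \geq T} |K_F(x,y)|^2 \,dx \,dy\right)^{1/2} \leq C \, (R/T)^{3/2} \, \|F\|_{(5)}.\]
\end{prp}
\begin{proof}
We may assume that $\|F\|_{(5)} = 1$. Fix a smooth $\chi : \R^3 \to [0,1]$ that equals $1$ for $|\eta| \leq 1$ and vanishes for $|\eta| \geq 2$. Set $M = R/T$, and write $k_F = u + v$, where $u = \chi(\eta/M) \, k_F$. By Plancherel's formula in $y$, the quantity to be estimated is at most
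\[\|u\|_2 + T^{-2} \|\Delta_\eta v\|_2.\]
By Lemma~\ref{lem:plancherel}, $\|u\|_2 \leq [k_F]_{2M} \leq C M^{3/2}$.

The fields $V_j$ commute with the dilations of $\R^3_\eta$, so any product of them applied to $\chi(\eta/M)$ is bounded uniformly in $M$. Hence \eqref{eq:polar}, Leibniz' rule and Lemma~\ref{lem:fields} give
\[\bigl[\, |\eta|^2 \Delta_\eta v \,\bigr]_{M'} \leq C R^2 (M')^{3/2} \qquad\text{for all } M' > 0.\]
Since $v$ vanishes for $|\eta| \leq M$, summation over the shells $2^n M \leq |\eta| \leq 2^{n+1} M$ shows that
\[\|\Delta_\eta v\|_2 \leq C \sum_{n \geq 0} (2^n M)^{-2} R^2 (2^{n+1} M)^{3/2} \leq C R^2 M^{-1/2}.\]
Finally, $T^{-2} R^2 M^{-1/2} = M^{3/2}$.
\end{proof}

The two $L^1$-estimates now follow at once.

\begin{proof}[Proof of Proposition~\ref{prp:band}]
By (B), the support of $K_F$ is covered by the set $\{|x| \leq R, \ |y| < R\}$ and the sets
\[\{|x| \leq R, \ T \leq |y| < 2T\}, \qquad T = 2^n R, \quad 0 \leq n \leq \log_2 R.\]
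The first set has measure $CR^6$, and $\|K_F\|_2 \leq C \|F\|_{(5)}$ by Lemma~\ref{lem:plancherel}. Each of the others has measure $CR^3T^3$, and Proposition~\ref{prp:tail} applies to it. By the Cauchy-Schwarz inequality, the integral of $|K_F|$ over any one of these sets is at most $C R^3 \|F\|_{(5)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:l1}]
Take an even $\psi_0 \in C_c^\infty(\R)$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, and let $\psi_\ell(\tau) = \psi_0(2^{-\ell}\tau) - \psi_0(2^{1-\ell}\tau)$ for $\ell \geq 1$. Define $F_\ell$ by $\hat F_\ell = \psi_\ell \hat F$. As $\hat F$ is smooth and integrable, $F_\ell \in \Band_{2^\ell}$ and $F = \sum_{\ell \geq 0} F_\ell$ uniformly. Moreover, since $\supp F \subseteq [-2,2]$,
\[
\|F_\ell\|_{(5)} \leq C \sum_{m=0}^5 \|\hat F^{(m)}\|_{L^2(\supp \psi_\ell)} \leq C_s 2^{-\ell s} \sum_{m=0}^5 \|\lambda^m F\|_{W_2^s} \leq C_s 2^{-\ell s} \|F\|_{W_2^s}.
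\]
Consequently, by (B) and Proposition~\ref{prp:band},
\[\|(1+\varrho)^\epsilon K_{F_\ell}\|_1 \leq C_{s,\epsilon} \, (1+\ell) \, 2^{\ell(3+\epsilon-s)} \|F\|_{W_2^s},\]
which is summable in $\ell$.
\end{proof}

We conclude with the standard passage to Mihlin-H\"ormander multipliers (compare \cite{Chr,MaMe}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof constants may depend on $F$, $s$ and $\omega$. Take an even $\varphi \in C_c^\infty(\R)$, supported in $\{1/2 \leq |\lambda| \leq 2\}$, with $\sum_{j \in \Z} \varphi(2^{-j}\lambda) = 1$ for $\lambda \neq 0$, and set $H_j(\lambda) = \varphi(\lambda) F(4^j \lambda^2)$. Any compact subset of $\leftopenint 0,\infty \rightopenint$ is covered by finitely many dilates of $\{\omega \neq 0\}$, so the hypothesis gives $\sup_j \|H_j\|_{W_2^s} < \infty$. In particular the $H_j$ are uniformly bounded, and
\[F(L) = \sum_{j \in \Z} H_j(2^{-j}\sqrt{L})\]
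in the strong sense, with partial sums uniformly bounded on $L^2$. The kernel of the $j$-th summand is $\kappa_j = 2^{9j} K_{H_j} \circ \delta_{2^j}$.

Fix $0 < \epsilon < s-3$. By Proposition~\ref{prp:l1}, the norms $\|(1+\varrho)^\epsilon K_{H_j}\|_1$ and $\|K_{H_j/\Gamma}\|_1$ are bounded in $j$. Integration along horizontal curves shows that the heat kernel satisfies $\|h(w^{-1}\cdot) - h\|_1 \leq \varrho(w) \sum_l \|\tilde X_l h\|_1$. Since $K_{H_j} = h * K_{H_j/\Gamma}$, we obtain
\[\|K_{H_j}(w^{-1}\cdot) - K_{H_j}\|_1 \leq C \varrho(w).\]
On the other hand, $\varrho(z) > 2\varrho(w)$ implies $\varrho(w^{-1}z) > \varrho(w)$. After rescaling, this Lipschitz bound and the weighted bound therefore give
\[
\int_{\varrho(z) > 2\varrho(w)} |\kappa_j(w^{-1}z) - \kappa_j(z)| \,dz \leq C \min\bigl\{2^j \varrho(w), (2^j \varrho(w))^{-\epsilon}\bigr\}.
\]
The sum over $j$ of the right-hand side is bounded uniformly in $w$. By (C), the partial sums are uniformly of weak type $(1,1)$. Applied to any $f \in L^1 \cap L^2$, they converge to $F(L)f$ in $L^2$, so $F(L)$ is of weak type $(1,1)$ too. The Marcinkiewicz interpolation theorem gives $L^p$-boundedness for $1 < p \leq 2$. The case $p > 2$ follows by duality, because $\overline{F}$ satisfies the same hypothesis as $F$.
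\end{proof}

\end{document}
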